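# Near-Optimal Global Minimization of the Blake–Zisserman Weak Plate

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies global minimization of the weak plate energy of Blake and Zisserman, a least squares fit on a pixel lattice penalized by truncated squares of second differences. We treat differences of any fixed order $m$ in any fixed dimension $d$. For $m,d\ge2$ we know of no earlier method with a worst-case approximation guarantee. When all pixels have equal weight, we give a deterministic polynomial-time algorithm whose output is within a constant factor of the global minimum. The constant depends only on $(d,m)$. For unequal weights, including missing observations, we attain the ratio $1+\varepsilon$ in quasi-polynomial time when the intensities and weights are polynomially bounded. Both results rest on a discrete piecewise Poincaré inequality of order $m$. Robust data terms and other bounded penalties are also covered.

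## 1 Introduction

Let $y$ be a noisy image or depth map on the lattice $\Lambda=\{1,\dots,n\}^d$, which has $N=n^d$ pixels. A classical way to extract a piecewise smooth surface from $y$ is to minimize

$$
E(u)=\sum_{x\in\Lambda}w_x\{u(x)-y_x\}^2+\sum_{x\in\Lambda}\min\{q(x;u),1\},\qquad
q(x;u)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\{D^\alpha u(x)\}^2 . \tag{1}
$$

Here $w_x\ge0$ are weights and $D^\alpha$ is a forward difference, omitted if it reaches outside $\Lambda$. The usual stiffness and break parameters are normalized to one by rescaling the intensities and the energy.

For $m=1$, (1) is the weak membrane, a discrete form of the functional of Mumford and Shah (1989). Our main concern is $m=2$, the *weak plate* of Blake and Zisserman (1987). In the plane it has $q=u_{11}^2+2u_{12}^2+u_{22}^2$. Unlike the membrane, the plate reproduces steep ramps and detects creases as well as steps.

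The truncation makes $E$ nonconvex. Minimizing it amounts to choosing a set of pixels where the plate breaks and then solving a linear system, so the difficulty lies in the $2^N$ possible break sets. Moreover, the problem is not local. With equal weights $w$, the plate smooths over a length $w^{-1/(2m)}$, which may be a power of $n$. Cutting the lattice into cells of bounded size then costs order $N$, which can far exceed the minimum.

We ask whether the global minimum can be approximated efficiently for every image and every smoothing length, and we give two positive answers.

1. For equal weights, a constant factor is attainable in polynomial time (Theorem 1).
2. For general weights, the factor $1+\varepsilon$ is attainable in time $\exp\{O(\varepsilon^{-2d}\log^{2d+1}(NU/\varepsilon))\}$, where $U$ bounds the intensities and weights (Theorem 2 and Corollary 1).

Neither result assumes anything about the noise or the shape of the discontinuities. The proofs include $m=1$, but the contribution we claim is for $m\ge2$. We do not obtain the factor $1+\varepsilon$ in polynomial time, nor a polynomial-time constant factor for arbitrary weights. The constants are large, and the algorithms are not intended for practical use as stated.

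### 1.1 Related literature

Earlier work on energies such as (1) falls into three groups.

**Local methods and relaxations.** Graduated nonconvexity (Blake and Zisserman, 1987), half-quadratic reweighting (Geman and Reynolds, 1992) and elliptic approximation (Ambrosio, Faina and March, 2001) all apply to second-order models. None bounds the ratio of the computed energy to the minimum. For first-order models, Fornasier and Ward (2010) proved that iterative thresholding converges to a local minimizer, and Pock et al. (2009) proposed a convex relaxation.

**Combinatorial methods.** In one dimension, dynamic programming minimizes higher-order models of this kind exactly (Storath, Kiefer and Weinmann, 2019). On general graphs, the Potts penalty admits a factor 2 (Boykov, Veksler and Zabih, 2001; Kleinberg and Tardos, 2002). For integer labels and pairwise quadratic penalties truncated at level $T$, Chekuri et al. (2005) and Kumar and Torr (2008) obtained the factor $O(\sqrt T)$. These analyses require pairwise interactions. Second differences involve three or more pixels, and the graph-cut method of Woodford et al. (2009) for them carries no approximation ratio.

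**Hardness.** Alexeev and Ward (2010) showed that truncated quadratic regularization is NP-hard when the data are observed through a general linear operator. Li, Shekhovtsov and Huber (2016) proved strong inapproximability for general planar energies with three labels. A positive result must therefore use the special form of (1).

Several of our tools have known precursors. Poincaré inequalities for functions with jumps go back to De Giorgi, Carriero and Leaci (1989). Piecewise versions, and versions that control the perimeter of an exceptional set, are due to Friedrich (2018) and Cagnetti, Chambolle and Scardia (2022). Our gluing step is a discrete, higher-order form of the fundamental estimate of $\Gamma$-convergence (Dal Maso, 1993). Choosing a cheap separator by averaging and guessing a short description of the solution near it follows Baker (1994) and Arora (1998). We prove the lattice statements that we need.

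### 1.2 Notation

Fix $d\ge2$ and $m\ge1$, and assume $n>m$. Constants $C,C_1,\dots$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $(d,m)$. Inputs are rational numbers.

A *box* is a product of integer intervals, whose cardinalities are its *sides*. If all sides are at least $h$, we cut each interval into intervals of length in $[h,2h)$ and call their products the *$h$-blocks* of the box. An *edge* joins two pixels at distance one. For $A\subset\mathbb Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$, and let $\partial_RA$ consist of those that lie in the box $R$. For a labeling $\phi$ of $R$, $\operatorname{cut}(\phi)$ counts the edges whose endpoints have different labels.

Let $\mathcal P$ be the space of polynomials of total degree less than $m$, and put $\nu=\dim\mathcal P$. Write $\binom z\beta=\prod_i\binom{z_i}{\beta_i}$ and $R_\beta=\{x\in R:x+\beta\in R\}$. For $h\ge m$, let $\kappa_h$ be the $m$-fold convolution of the uniform distribution on $\{0,\dots,\lfloor h/m\rfloor-1\}$. It is supported in $\{0,\dots,h-1\}$, and $\|D^j\kappa_h\|_1\le(4m/h)^j$ for $j\le m$.

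For a box $R$ and $x\in R$, define

$$
e_R(x;u)=\min\Big\{\sum_{|\alpha|=m,\ x+\alpha\in R}\frac{m!}{\alpha!}\{D^\alpha u(x)\}^2,\ 1\Big\},\qquad J_R(u)=\sum_{x\in R}e_R(x;u).
$$

The *window* of $x$ is $W_R(x)=(x+\{0,\dots,m\}^d)\cap R$. We use three elementary facts.

- **(F1)** $e_R(x;u)$ depends only on the values of $u$ in $W_R(x)$. If $x\in R'\subset R$, then $e_{R'}(x;u)\le e_R(x;u)$, with equality when $W_R(x)\subset R'$.
- **(F2)** $e_R(x;u+v)\le2e_R(x;u)+2e_R(x;v)$, and $|e_R(x;u)-e_R(x;v)|\lesssim\|u-v\|_\infty$.
- **(F3)** If each pixel $x$ is labeled by a function $\phi_x$ and $u(x)=\phi_x(x)$, then $J_R(u)\le\sum_xe_R(x;\phi_x)+c_0\operatorname{cut}(\phi)$, where $c_0=(m+1)^d$.

For (F3), note that a window either carries a single label or contains a cut edge, and that an edge lies in at most $c_0$ windows.

## 2 Constant-Factor Approximation

Section 2.1 describes the structure of functions with small penalty. Section 2.2 uses this structure to reduce (1) to a labeling problem. Proofs are collected in the appendices.

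### 2.1 Piecewise polynomial structure

**Proposition 1.** *Let $h\ge m+1$, let $R$ be a box with sides between $h$ and $6h$, and let $u:R\to\mathbb R$. There is a labeling $x\mapsto p_x\in\mathcal P$ of $R$ with the following properties.*

*(i) $\operatorname{cut}(p)\lesssim J_R(u)$, and for every $|\beta|<m$,*

$$
\sum_{x\in R_\beta}\{D^\beta u(x)-D^\beta p_x(x)\}^2\lesssim h^{2(m-|\beta|)}J_R(u).
$$

*(ii) Let $p^\circ$ be a most frequent label and $\Omega=\{x:p_x\ne p^\circ\}$. Then $|\Omega|\lesssim hJ_R(u)$, and $|\partial(\Omega\cap Q)|\lesssim J_R(u)$ for every box $Q\subset R$ with sides at least $h$.*

In $D^\beta p_x(x)$ the polynomial $p_x$ is held fixed while differences are taken. No smallness of $J_R(u)$ is assumed. The pieces may have any shape, and this freedom lets us avoid a logarithmic loss from summing over scales.

Proposition 1 yields a dichotomy. If a block has energy of order at least $h^{d-1}$, we can afford to break the plate along its whole boundary. Otherwise a single polynomial describes $u$ on most of the block, and a trimmed fit to the data can locate that polynomial.

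### 2.2 Reduction to uniform labeling

Suppose that $w_x=w>0$ for all $x$. Let $h$ be the largest integer in $\{0,\dots,n\}$ with $wh^{2m}\le1$. If $h\le m$, the algorithm returns $y$. Otherwise it takes three steps.

**Step 1: candidates.** Consider every choice of $\rho\le\nu$ monomials of degree less than $m$ and $\rho$ pixels at which their evaluation matrix is nonsingular. Form the combination of these monomials that interpolates $y$ at these pixels. Let $\mathcal D$ be the resulting set of $O(N^\nu)$ polynomials.

**Step 2: a smooth background.** Let $\eta$ be the constant in Lemma 2. For each $h$-block $Q$ of $\Lambda$, choose $\hat p_Q\in\mathcal D$ to minimize the sum of squared residuals on $Q$ after the $\lfloor\eta h^d/2\rfloor$ largest have been discarded. This is a least trimmed squares fit (Rousseeuw, 1984). Extend the outermost blocks to infinity so that the blocks partition $\mathbb Z^d$. Let $\chi_Q$ be the convolution of the indicator of the extended block with $\kappa_h^{\otimes d}$, and set

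$$
b=\sum_Q\chi_Q\,\hat p_Q .
$$

**Step 3: labeling.** Over labelings $\phi:\Lambda\to\mathcal D\cup\{b\}$, minimize within a factor 2 the cost

$$
\mathcal C(\phi)=\sum_x\big[w\{\phi_x(x)-y_x\}^2+e_\Lambda(x;\phi_x)\big]+c_0\operatorname{cut}(\phi). \tag{2}
$$

Return $\hat u(x)=\phi_x(x)$.

Step 3 uses the theorem of Kleinberg and Tardos (2002) on uniform labeling. Given a graph, a finite label set and nonnegative assignment costs, the total assignment cost plus a nonnegative weight for each cut edge can be minimized within a factor 2 in deterministic polynomial time.

**Theorem 1.** *For every image $y$ and every common weight $w>0$, this algorithm runs in time polynomial in the input length and returns $\hat u$ with*

$$
E(\hat u)\le C\min_{u\in\mathbb R^\Lambda}E(u),
$$

*where $C$ depends only on $(d,m)$.*

**Remark 1.** The background is computed before any discontinuity has been located, and it may be meaningless in blocks that contain an edge of the image. This does no harm, because (2) charges for $b$ only where it is used. For the planar weak plate, $\nu=3$.

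## 3 Approximation Scheme

When observations are missing, local polynomials can no longer be estimated from the data. We guess them instead, but only near a separator. Let $U\ge4$ be an integer. For a box $R$, put

$$
F_{R,f}(u)=J_R(u)+\sum_{x\in R}f_x(u(x)),\qquad \operatorname{opt}(R,f)=\min_{u\in[-U,U]^R}F_{R,f}(u).
$$

**Condition 1.** Each $f_x:[-U,U]\to[0,\infty)$ is $U^3$-Lipschitz and can be evaluated exactly at rational points in polynomial time. Moreover,

$$
f_x(t)\le f_x(s)+f_x(s')\quad\text{whenever $t$ lies between $s$ and $s'$.} \tag{3}
$$

Inequality (3) holds for nonnegative quasi-convex functions and is preserved under sums. Examples include the quadratic, absolute, Huber and truncated quadratic losses, as well as $f_x=0$ at a missing pixel.

### 3.1 Splitting and gluing

We measure agreement at scale $h$ by

$$
\tau_h(t)=\min\{h^{-2m}t^2,\ h^{-1}\}.
$$

This function is quasi-convex and 2-Lipschitz, and $\tau_h(s+t)\le2\tau_h(s)+2\tau_h(t)$. The cap $h^{-1}$ is chosen so that disagreement on a whole block costs as much as breaking the plate around it.

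Fix a resolution $\zeta\in(0,1)$ and a sufficiently large $C_1$. An *$h$-template* on a box is a function whose restriction to each $h$-block $Q$ has the form

$$
\sum_{|\beta|<m}\gamma_\beta\binom{x-x_Q}{\beta},\qquad \gamma_\beta\in\zeta\mathbb Z,\quad |\gamma_\beta|\le C_1(U+n^m),
$$

where $x_Q$ is the lowest corner of $Q$. The first result says that every bounded function agrees with some template, at a cost controlled by its penalty.

**Proposition 2.** *Let $\Sigma\subset\Lambda$ be a box with sides at least $h\ge m+1$. For every $u:\Sigma\to[-U,U]$ there is an $h$-template $g$ with*

$$
\sum_{x\in\Sigma}\tau_h(u(x)-g(x))\lesssim J_\Sigma(u)+\zeta Nn^m .
$$

The second says that agreement in this weak sense is enough to join two solutions.

**Proposition 3.** *Let $R$ be a box with sides at least $h\ge m+1$. Let $R_1=\{x\in R:x_1\le a_1\}$ and $R_2=\{x\in R:x_1>a_2\}$, and suppose that $R_1\cap R_2$ contains a zone $Z=\{x\in R:a<x_1\le a+3h\}$ of thickness $3h$. Given $u_i:R_i\to\mathbb R$ for $i=1,2$, one minimum cut computation yields a function $u$ on $R$ such that*

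$$
J_R(u)\le J_{R_1}(u_1)+J_{R_2}(u_2)+C\Big\{J_Z(u_1)+J_Z(u_2)+\sum_{x\in Z}\tau_h(u_1(x)-u_2(x))\Big\}.
$$

*Moreover, $u=u_1$ outside $R_2$, $u=u_2$ outside $R_1$, and $u(x)$ lies between $u_1(x)$ and $u_2(x)$ on $R_1\cap R_2$.*

The leading terms have coefficient one. The constant $C$ multiplies only the energy in the zone, which we can make small by trying many zones.

### 3.2 Recursive algorithm

Let $H=\lceil\log_{4/3}N\rceil$ and $M=\lceil C_2H/\varepsilon\rceil$. The procedure $\mathrm{Solve}(R,f)$ is first called with $R=\Lambda$. Relabel coordinates so that $x_1$ runs through $\{1,\dots,L\}$ along a longest side of $R$, and put $h=\lfloor L/(9M^2)\rfloor$.

1. If $h\le m$, minimize $F_{R,f}$ over $(\zeta\mathbb Z\cap[-U,U])^R$ by enumeration and return the minimizer.
2. Otherwise take $M$ consecutive disjoint slabs of thickness $3Mh$ in direction $x_1$, the first beginning just after $x_1=\lceil L/3\rceil$. For each slab $\Sigma$ and each $h$-template $g$ on $\Sigma$, do the following.
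   - Let $R_1$ consist of $\Sigma$ and the part of $R$ below it. Let $R_2$ consist of $\Sigma$ and the part above it.
   - Put $f'_x(t)=f_x(t)+\tau_h(t-g(x))$ for $x\in\Sigma$, and $f'_x=f_x$ elsewhere.
   - Compute $u_i=\mathrm{Solve}(R_i,f')$ for $i=1,2$.
   - Divide $\Sigma$ into $M$ zones of thickness $3h$, and glue $u_1$ to $u_2$ in each zone by Proposition 3.
3. Among all the glued functions, return one with the smallest value of $F_{R,f}$.

### 3.3 Complexity theory

**Theorem 2.** *Assume Condition 1 and let $\varepsilon\in(0,1]$. For a suitable $C_2$ and a suitable $\zeta$ with $\log(1/\zeta)\lesssim\log(NU/\varepsilon)$, the output $\hat u$ of $\mathrm{Solve}(\Lambda,f)$ satisfies*

$$
F_{\Lambda,f}(\hat u)\le(1+\varepsilon)\operatorname{opt}(\Lambda,f)+\varepsilon .
$$

*Up to a factor polynomial in the input length, the running time is*

$$
\exp\big\{O\big(\varepsilon^{-2d}\log^{2d+1}(NU/\varepsilon)\big)\big\}. \tag{4}
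$$

For the quadratic data term, the additive error can be removed.

**Corollary 1.** *Suppose that $|y_x|\le U$ and $0\le w_x\le U$ for all $x$. In the time stated in Theorem 2, one can minimize $E$ over $[-U,U]^\Lambda$ within a factor $1+\varepsilon$. If also $w_x\ge1/U$ for all $x$, the same holds for minimization over $\mathbb R^\Lambda$.*

**Remark 2.** For $U$ polynomial in $N$ and fixed $\varepsilon$, the bound (4) is quasi-polynomial. On such inputs no fixed ratio $1+\varepsilon$ is NP-hard, unless NP has quasi-polynomial-time algorithms.

## 4 Extension to General Penalties

The exact shape of the truncation is not important. What matters is that the penalty is quadratic near zero and bounded.

**Condition 2.** For each $x$, the penalty $\psi(x;u)$ depends only on $u$ in $W_\Lambda(x)$ and can be evaluated exactly at rational points in polynomial time. For some $c\ge1$, it is $c$-Lipschitz in $u$ for the supremum norm, and

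$$
c^{-1}e_\Lambda(x;u)\le\psi(x;u)\le c\,e_\Lambda(x;u).
$$

Examples are the Geman–McClure penalty $q/(1+q)$, Tukey's biweight $1-(1-q)_+^3$, and separate truncation of each difference $D^\alpha u(x)$. The condition also covers $\min\{aq,1\}$ with $a\in[1,4]$, so a rational rescaling suffices to normalize the parameters in (1).

**Theorem 3.** *Under Condition 2, Theorems 1 and 2 remain true with $\sum_x\psi(x;u)$ in place of $J_\Lambda(u)$. The constants then depend also on $c$.*

## Appendix A. Preliminaries

We use the discrete Leibniz rule

$$
D^\alpha(\chi v)(x)=\sum_{\beta\le\alpha}\binom\alpha\beta D^\beta v(x)\,D^{\alpha-\beta}\chi(x+\beta). \tag{5}
$$

**Lemma 1.** *Let $R$ be a box with sides between $h$ and $\ell$.*

*(i) For any labeling $\phi$ of $R$, the complement of a largest label class has at most $\ell\operatorname{cut}(\phi)$ pixels. In particular, $|A|\le\ell|\partial_RA|$ whenever $A\subset R$ and $|A|\le|R|/2$.*

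*(ii) Every $A\subset R$ satisfies $|\partial A|\le3|\partial_RA|+2d|A|/h$.*

*Proof.* Join each ordered pair of pixels by the path that corrects the coordinates one at a time, in a fixed order. Each edge lies on at most $\ell|R|$ of these paths. Hence at most $\ell|R|\operatorname{cut}(\phi)$ ordered pairs have different labels. If the largest class has $s$ pixels, there are at least $|R|(|R|-s)$ such pairs. This proves (i).

An edge of $\partial A\setminus\partial_RA$ leaves $R$ at one of the two ends of an axis-parallel line of $R$. That line either contains an edge of $\partial_RA$ or lies in $A$. At most $d|A|/h$ lines lie in $A$, which proves (ii). ∎

**Lemma 2.** *There is a rational $\eta\in(0,1)$, depending only on $(d,m)$, with the following property. Let $Q\subset Q'$ be boxes with sides between $h\ge m$ and $6h$, and let $G\subset Q$ satisfy $|Q\setminus G|\le\eta h^d$. Then for $p\in\mathcal P$ and $|\beta|\le m$,*

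$$
\max_{x\in Q'}|D^\beta p(x)|^2\lesssim h^{-2|\beta|-d}\sum_{x\in G}p(x)^2 .
$$

*Proof.* First take $G=Q$, and put $s=\lfloor h/m\rfloor\ge h/(2m)$. The box $Q$ contains $s^d$ disjoint grids of the form $x_0+s\{0,\dots,m-1\}^d$. On one of them, the sum of $p^2$ is at most $s^{-d}\sum_Qp^2$.

Tensor-product Lagrange interpolation on this grid reproduces $p$. Within distance $7h$ of $x_0$, the partial derivatives $\partial^\beta$ of the Lagrange basis polynomials are $O(s^{-|\beta|})$. Since $D^\beta p(x)$ is an average of $\partial^\beta p$ over $x+\prod_i[0,\beta_i]$, the bound follows for $G=Q$.

The case $\beta=0$ now gives $\sum_{Q\setminus G}p^2\le C\eta\sum_Qp^2$. Choose $\eta\le1/(2C)$. ∎

The next lemma is the volume sampling bound of Dereziński and Warmuth (2017). We include its short proof.

**Lemma 3.** *For every nonempty $S\subset\Lambda$ and $p\in\mathcal P$, some $p'\in\mathcal D$ satisfies $\sum_S(p'-y)^2\le(\nu+1)\sum_S(p-y)^2$.*

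*Proof.* Let the $\rho$ columns of $X$ be a maximal set of monomials of degree less than $m$ that are linearly independent on $S$. Let $z$ be the least squares residual of $y$ on $S$.

Take $T\subset S$ with $|T|=\rho$ and $\det X_T\ne0$. The interpolant at $T$ has residual $\pm\det[X\ y]_{T\cup\{x\}}/\det X_T$ at each $x\in S\setminus T$. Write $\mathcal L(T)$ for its sum of squared residuals. The Cauchy–Binet formula gives

$$
\sum_T(\det X_T)^2\mathcal L(T)\le(\rho+1)\det(X^\top X)\|z\|^2,\qquad\sum_T(\det X_T)^2=\det(X^\top X).
$$

Hence $\mathcal L(T)\le(\rho+1)\|z\|^2$ for some $T$. ∎

The last lemma is the first-order case of Proposition 1, with an arbitrary set of exempt edges.

**Lemma 4.** *Let $R$ be a box with sides at most $\ell$, let $B$ be a set of edges of $R$, and let $g:R\to\mathbb R$. Put $T=\sum\{g(x)-g(x')\}^2$, where the sum runs over the edges $\{x,x'\}$ of $R$ outside $B$. There is a function $c:R\to\mathbb R$ with*

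$$
\operatorname{cut}(c)\lesssim|B|\quad\text{and}\quad\sum_{x\in R}\{g(x)-c(x)\}^2\lesssim\ell^2T .
$$

*Proof.* Subtract a median from $g$. For $t\ge0$, let $A_t=\{g>t\}$ and $a(t)=|\partial_RA_t\setminus B|$. Then $|A_t|\le|R|/2$, and $a$ is a right-continuous step function that vanishes for large $t$.

Let $t_+$ be the least $t\ge0$ with $a(t)\le|B|$. For $0\le t<t_+$, Lemma 1 gives $|A_t|\le\ell\{a(t)+|B|\}\le2\ell a(t)$. With $f=\min\{\max(g,0),t_+\}$, we obtain

$$
\sum_xf(x)^2=\int_0^{t_+}2t|A_t|\,dt\le2\ell\sum_{\{x,x'\}\notin B}|f(x)^2-f(x')^2|\le2\ell\,T^{1/2}\Big(4d\sum_xf(x)^2\Big)^{1/2}.
$$

Thus $\sum f^2\le16d\ell^2T$. The set $A_{t_+}$ has at most $2|B|$ boundary edges in $R$, and hence at most $2\ell|B|$ pixels.

Repeat the argument for $-g$, and let $\Omega$ be the union of the two level sets. Then

$$
|\partial_R\Omega|\le4|B|,\qquad|\Omega|\le4\ell|B|,\qquad\sum_{R\setminus\Omega}g^2\le32d\ell^2T .
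$$

Set $c=0$ outside $\Omega$. If $\Omega$ is empty or $T=0$, set $c=g$ on $\Omega$, and the proof is complete.

Otherwise let $\theta=\ell(T/|\Omega|)^{1/2}$. On $\Omega$, define $c$ by rounding $g$ down to $\xi+\theta\mathbb Z$, with $\xi$ uniform on $[0,\theta)$. The total squared rounding error is at most $|\Omega|\theta^2=\ell^2T$.

An edge $\{x,x'\}$ inside $\Omega$ is cut with probability at most $|g(x)-g(x')|/\theta$. There are at most $d|\Omega|$ such edges. By Cauchy–Schwarz, the expected number of cut edges inside $\Omega$ and outside $B$ is at most

$$
(d|\Omega|T)^{1/2}/\theta=\sqrt d\,|\Omega|/\ell\le4\sqrt d\,|B|.
$$

Some value of $\xi$ attains this bound. ∎

## Appendix B. Proofs of Propositions

### B.1 Proof of Proposition 1

Write $J=J_R(u)$. We first extend all differences to the whole box. For $|\beta|\le m$, let $\pi_\beta:R\to R_\beta$ lower each coordinate by the least amount necessary, and put $\bar D^\beta v(x)=D^\beta v(\pi_\beta x)$. Each fibre of $\pi_\beta$ has at most $c_0$ points.

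Let $\{x,x'\}$ be an edge of $R$, with $x'=x+\mathbf e_i$ for the $i$th unit vector $\mathbf e_i$, and let $|\beta|<m$. Either $\pi_\beta x'=\pi_\beta x$, or else $\pi_\beta x'=\pi_\beta x+\mathbf e_i$ and $\pi_{\beta+\mathbf e_i}x=\pi_\beta x$. In both cases,

$$
|\bar D^\beta v(x')-\bar D^\beta v(x)|\le|\bar D^{\beta+\mathbf e_i}v(x)|. \tag{6}
$$

Let $K$ be the set of $x$ such that $|\bar D^\alpha u(x)|>1$ for some $|\alpha|=m$. Since $\min\{\bar D^\alpha u(x)^2,1\}\le e_R(\pi_\alpha x;u)$,

$$
|K|\lesssim J,\qquad\sum_{x\notin K}\sum_{|\alpha|=m}\bar D^\alpha u(x)^2\lesssim J. \tag{7}
$$

For $j=m,m-1,\dots,0$, we construct labelings $p^j:R\to\mathcal P$ with $\operatorname{cut}(p^j)\lesssim J$ and

$$
\sum_{x\in R}\{\bar D^\beta(u-p^j_x)(x)\}^2\lesssim h^{2(m-|\beta|)}J\qquad\text{for }j\le|\beta|<m. \tag{8}
$$

Start from $p^m\equiv0$. Given $p^j$ with $j\ge1$, let $B$ consist of the edges cut by $p^j$ and the edges meeting $K$. Then $|B|\lesssim J$.

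For $|\beta|=j-1$, put $g_\beta(x)=\bar D^\beta(u-p^j_x)(x)$. The label is constant along each edge outside $B$, so (6) applies there with $v=u-p_x^j$. By (7) if $j=m$, and by (8) if $j<m$, the squared increments of $g_\beta$ over these edges sum to $O(h^{2(m-j)}J)$. Lemma 4 gives $c_\beta$ with

$$
\operatorname{cut}(c_\beta)\lesssim J,\qquad\sum_x\{g_\beta(x)-c_\beta(x)\}^2\lesssim h^{2(m-j+1)}J.
$$

Define

$$
p^{j-1}_x(z)=p^j_x(z)+\sum_{|\beta|=j-1}c_\beta(x)\binom z\beta .
$$

For $|\gamma|\ge|\beta|$, the difference $D^\gamma\binom z\beta$ equals one if $\gamma=\beta$ and zero otherwise. The update therefore leaves differences of order at least $j$ unchanged and replaces $g_\beta$ by $g_\beta-c_\beta$. Thus (8) holds for $j-1$. Also $\operatorname{cut}(p^{j-1})\le\operatorname{cut}(p^j)+\sum_\beta\operatorname{cut}(c_\beta)\lesssim J$. Taking $p=p^0$ proves (i).

Lemma 1(i) gives $|\Omega|\le6h\operatorname{cut}(p)$. Every edge of $\partial_Q(\Omega\cap Q)$ is cut by $p$, so Lemma 1(ii), applied in $Q$, completes the proof of (ii). ∎

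### B.2 Proof of Proposition 2

Fix an $h$-block $Q$ and a small constant $\delta>0$. If $J_Q(u)\ge\delta h^{d-1}$, take $g=0$ on $Q$. Then $\sum_Q\tau_h(u)\le|Q|/h\lesssim J_Q(u)$.

Otherwise apply Proposition 1 in $Q$ to obtain $p^\circ$ and $\Omega$. We have

$$
\sum_Q\tau_h(u-p^\circ)\le h^{-2m}\sum_{Q\setminus\Omega}(u-p^\circ)^2+|\Omega|/h\lesssim J_Q(u).
$$

For $\delta$ small enough, $|\Omega|\le\eta h^d$. Since $\sum_{Q\setminus\Omega}(p^\circ)^2\lesssim h^d(U^2+h^{2m})$, Lemma 2 gives $|D^\beta p^\circ(x_Q)|\lesssim U+n^m$.

The numbers $D^\beta p^\circ(x_Q)$ are the coefficients of $p^\circ$ in the basis $\binom{x-x_Q}\beta$. Rounding them toward zero to multiples of $\zeta$ produces an admissible polynomial $g$, with $|g-p^\circ|\lesssim\zeta n^m$ on $Q$. Use the Lipschitz bound for $\tau_h$ and sum over the blocks. By (F1), $\sum_QJ_Q(u)\le J_\Sigma(u)$, and the claim follows. ∎

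### B.3 Proof of Proposition 3

Let $\chi(x)=\sum_t\kappa_h(t)\mathbf 1\{x_1-t>a+h\}$. Then $\chi=0$ for $x_1\le a+h$, $\chi=1$ for $x_1\ge a+2h$, and $|D^\gamma\chi|\lesssim h^{-|\gamma|}$ for $|\gamma|\le m$. The blend $\tilde u=(1-\chi)u_1+\chi u_2$ is well defined on $R$.

Put $S=\{x\in R:a<x_1\le a+2h\}$. The window of every pixel in $S$ lies in $Z$. For $A\subset S$, let $u$ equal $u_1$ on $A$ and $\tilde u$ elsewhere. This function has the stated pointwise properties. By (F3),

$$
J_R(u)\le\sum_{x\in A}e_R(x;u_1)+\sum_{x\notin A}e_R(x;\tilde u)+c_0|\partial_RA|. \tag{9}
$$

The algorithm minimizes the right side over $A\subset S$, which is a minimum cut problem. It remains to exhibit one good set $A$.

For $x_1\le a$ we have $e_R(x;\tilde u)=e_{R_1}(x;u_1)$. For $x_1>a+2h$ we have $e_R(x;\tilde u)=e_{R_2}(x;u_2)$. On $Z$, write $v=u_2-u_1$, so that $\tilde u=u_1+\chi v$. By (F1) and (F2), it suffices to find $A\subset S$ with

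$$
|\partial A|+\sum_{x\in S\setminus A}e_Z(x;\chi v)\lesssim J_Z(v)+\sum_Z\tau_h(v). \tag{10}
$$

For each $h$-block $Q$ of $S$, define

$$
Q^+=(Q+\{0,\dots,m\}^d)\cap Z,\qquad\mathcal E_Q=J_{Q^+}(v)+\sum_Q\tau_h(v).
$$

Each pixel lies in at most $2^d$ of the boxes $Q^+$. Hence $\sum_Q\mathcal E_Q$ is at most a constant times the right side of (10).

Let $\delta>0$ be a small constant. If $\mathcal E_Q\ge\delta h^{d-1}$, put $A_Q=Q$. Then $|\partial A_Q|\lesssim\mathcal E_Q$.

Otherwise apply Proposition 1 to $v$ in $Q^+$, and put $A_Q=\Omega\cap Q$. Again $|\partial A_Q|\lesssim\mathcal E_Q$. At most $h\mathcal E_Q$ pixels of $Q$ have $\tau_h(v)=1/h$. Remove these pixels and $\Omega$ from $Q$, and call the remainder $G$. For $\delta$ small enough, $|Q\setminus G|\le\eta h^d$. Also

$$
\sum_G(p^\circ)^2\le2\sum_Gv^2+2\sum_G(v-p^\circ)^2\lesssim h^{2m}\mathcal E_Q .
$$

Lemma 2 bounds the differences of $p^\circ$, and Proposition 1(i) bounds those of $v-p^\circ$ outside $\Omega$. Together they give

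$$
\sum_{x\in(Q\setminus\Omega)\cap Z_\beta}\{D^\beta v(x)\}^2\lesssim h^{2(m-|\beta|)}\mathcal E_Q\qquad(|\beta|<m).
$$

By (5), for $x\in Q$,

$$
e_Z(x;\chi v)\le2e_{Q^+}(x;v)+C\sum_{|\beta|<m,\ x\in Z_\beta}h^{2(|\beta|-m)}\{D^\beta v(x)\}^2 .
$$

Therefore $\sum_{Q\setminus A_Q}e_Z(x;\chi v)\lesssim\mathcal E_Q$. The set $A=\bigcup_QA_Q$ satisfies (10). ∎

## Appendix C. Proofs of Theorems

### C.1 Proof of Theorem 1

Fix any $u\in\mathbb R^\Lambda$. If $h\le m$, then $w>(m+1)^{-2m}$, and

$$
E(y)=J_\Lambda(y)\le2J_\Lambda(u)+C\sum_x\{u(x)-y_x\}^2\lesssim E(u).
$$

Now let $h\ge m+1$. By (F3), $E(\hat u)\le\mathcal C(\phi)$ for the computed labeling $\phi$. It therefore suffices to construct a labeling of cost $O(E(u))$.

For a block $Q$, let $Q^*$ be the union of $Q$ and the blocks touching it, including diagonally. This is a box with sides between $h$ and $6h$. Put

$$
\mathcal E_Q=J_{Q^*}(u)+w\sum_{Q^*}(u-y)^2 .
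$$

Then $\sum_Q\mathcal E_Q\le3^dE(u)$. Apply Proposition 1 in $Q^*$, obtaining $p$, $p^\circ$ and $\Omega$, which depend on $Q$. Since $wh^{2m}\le1$,

$$
\operatorname{cut}(p)+w\sum_{x\in Q^*}\{p_x(x)-y_x\}^2\lesssim\mathcal E_Q. \tag{11}
$$

Call $Q$ *heavy* if $\mathcal E_Q\ge\delta h^{d-1}$ and *light* otherwise. Here $\delta$ is so small that $|\Omega|\le\eta h^d/2$ for light blocks. Put $A_Q=Q$ for heavy blocks and $A_Q=\Omega\cap Q$ for light ones. In both cases $|\partial A_Q|\lesssim\mathcal E_Q$.

Label each $x\in A_Q$ by $p_x$ and every other pixel by $b$. A cut edge of this labeling lies in some $\partial A_Q$, or it lies inside some $A_Q$ and is cut by the corresponding $p$. Polynomial labels have $e_\Lambda=0$. By (11), the cut edges and the polynomial labels together cost $O(E(u))$.

Next we bound the cost of $b$ on a light block $Q$. Let $Q'\subset Q^*$ be a block. By Lemma 3 with $S=Q'\setminus\Omega$, and by (11), the trimmed loss of $\hat p_{Q'}$ is at most

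$$
(\nu+1)\sum_{Q'\setminus\Omega}(p^\circ-y)^2\lesssim\mathcal E_Q/w .
$$

Let $G$ consist of the pixels of $Q'\setminus\Omega$ retained by this fit. Then $|Q'\setminus G|\le\eta h^d$ and $\sum_G(\hat p_{Q'}-p^\circ)^2\lesssim\mathcal E_Q/w$. Lemma 2 yields

$$
\max_{Q^*}|D^\beta(\hat p_{Q'}-p^\circ)|^2\lesssim h^{-2|\beta|-d}\,\mathcal E_Q/w. \tag{12}
$$

The functions $\chi_{Q'}$ sum to one and satisfy $|D^\gamma\chi_{Q'}|\lesssim h^{-|\gamma|}$ for $|\gamma|\le m$. On the window of a pixel in $Q$, they vanish unless $Q'\subset Q^*$. On that window, therefore,

$$
b-p^\circ=\sum_{Q'\subset Q^*}\chi_{Q'}(\hat p_{Q'}-p^\circ).
$$

From (5) and (12) we conclude that

$$
w\sum_Q(b-p^\circ)^2\lesssim\mathcal E_Q,\qquad\sum_{x\in Q}e_\Lambda(x;b)\lesssim\frac{\mathcal E_Q}{wh^{2m}} .
$$

If there is more than one block, then $h<n$, and maximality of $h$ gives $wh^{2m}\ge4^{-m}$. If there is only one block, $b$ is a polynomial and $e_\Lambda(x;b)=0$. In either case, (11) shows that the label $b$ costs $O(\mathcal E_Q)$ on $Q\setminus A_Q$.

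Finally, replace each polynomial label by the member of $\mathcal D$ that Lemma 3 provides for its label class. This creates no new cut edge and multiplies the data cost by at most $\nu+1$. The resulting labeling is admissible and costs $O(E(u))$.

All candidates and costs are rational numbers of polynomial length, and there are polynomially many of them. Hence the running time is polynomial. ∎

### C.2 Proof of Theorem 2

*The recursion.* In a call with $h>m$, the slabs have total thickness $3M^2h\le L/3$, and $L\ge12$. Thus $R_1$ and $R_2$ have length between $L/3$ and $3L/4$ in direction $x_1$. By induction, every side of every box is at least one third of its longest side, and so at least $h$. The volume decreases by a factor of at least $4/3$ at each level, so the depth is at most $H$.

All data terms that arise are nonnegative, satisfy (3), and are $(U^3+2H)$-Lipschitz. All computed functions take values in $[-U,U]$.

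Let $\Delta=C_3\zeta N(n^m+U^3+H)$ with $C_3$ large, and take $1/\zeta$ to be the least integer for which $2^{H+2}\Delta\le\varepsilon$. By (F2), the enumeration at a leaf attains $\operatorname{opt}(R,f)+\Delta$ or less.

*Splitting.* Let $u$ attain $\operatorname{opt}(R,f)$. One of the $M$ disjoint slabs satisfies

$$
\sum_{x\in\Sigma}\{e_R(x;u)+f_x(u(x))\}\le\operatorname{opt}(R,f)/M .
$$

Take the template that Proposition 2 provides for $u$ on this slab, and restrict $u$ to $R_1$ and $R_2$. Only the pixels of $\Sigma$ are counted twice. By (F1),

$$
\operatorname{opt}(R_1,f')+\operatorname{opt}(R_2,f')\le(1+C/M)\operatorname{opt}(R,f)+\Delta. \tag{13}
$$

*Gluing.* For any outputs $u_1,u_2$ of the two recursive calls,

$$
\tau_h(u_1-u_2)\le2\tau_h(u_1-g)+2\tau_h(u_2-g)\quad\text{on }\Sigma .
$$

Summed over the $M$ disjoint zones, the expression in braces in Proposition 3 is therefore at most $2\{F_{R_1,f'}(u_1)+F_{R_2,f'}(u_2)\}$. By (3), any glued function $\bar u$ satisfies

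$$
\sum_Rf_x(\bar u(x))\le\sum_{R_1}f_x(u_1(x))+\sum_{R_2}f_x(u_2(x)).
$$

Hence, for some zone,

$$
F_{R,f}(\bar u)\le(1+C/M)\{F_{R_1,f'}(u_1)+F_{R_2,f'}(u_2)\}. \tag{14}
$$

*Accuracy.* Combine (13) and (14) and use induction on $j$. A call whose recursion has height at most $j$ returns a value at most

$$
(1+C/M)^{2j}\big\{\operatorname{opt}(R,f)+(2^{j+1}-1)\Delta\big\}.
$$

With $C_2=4C$, we have $(1+C/M)^{2H}\le e^{\varepsilon/2}\le1+\varepsilon$. Since $2^{H+1}\Delta\le\varepsilon/2$, the stated bound follows.

*Running time.* Write $\mathcal L=\log(NU/\varepsilon)$. At an internal call, $L/h\le18M^2$, so a slab has $O(M^{2d-1})$ blocks. There are thus $\exp\{O(M^{2d-1}\mathcal L)\}$ choices of slab and template. A leaf has $O(M^{2d})$ pixels and takes $\exp\{O(M^{2d}\mathcal L)\}$ evaluations.

The depth is at most $H\lesssim M$, so the total number of operations is $\exp\{O(M^{2d}\mathcal L)\}$. Each output arises from grid values through at most $2^H=N^{O(1)}$ gluings, whose rational coefficients have $O(\log N)$ bits. All numbers therefore have polynomial length. Since $M\lesssim\varepsilon^{-1}\log N$, we obtain (4). ∎

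*Proof of Corollary 1.* The functions $f_x(t)=w_x(t-y_x)^2$ satisfy Condition 1. If the minimum is at least one, apply Theorem 2 with $\varepsilon/2$.

If the minimum is less than one, no term is truncated at a minimizer. The untruncated energy dominates $E$ and agrees with it there, so any minimizer of the untruncated energy also minimizes $E$. This is a convex quadratic program, which can be solved exactly in polynomial time (Kozlov, Tarasov and Khachiyan, 1979). Run both procedures and return the better output.

If all $w_x\ge1/U$, an unconstrained minimizer exists and satisfies $w_x\{u(x)-y_x\}^2\le E(y)\le N$. It lies in $[-2NU,2NU]^\Lambda$, so we apply the first part with $2NU$ in place of $U$. ∎

### C.3 Proof of Theorem 3

The new energy is within a factor $c$ of $E$, so Theorem 1 carries over with its constant multiplied by $c^2$.

For Theorem 2, define

$$
\psi_R(x;u)=\begin{cases}\psi(x;u),&W_\Lambda(x)\subset R,\\ c^{-1}e_R(x;u),&\text{otherwise,}\end{cases}
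$$

and use $\sum_{x\in R}\psi_R(x;u)$ in place of $J_R(u)$ in the algorithm. The terms $\psi_R$ satisfy (F1), the Lipschitz bound in (F2), and (F3) with $cc_0$ in place of $c_0$. They also satisfy $c^{-1}e_R\le\psi_R\le c\,e_R$.

In (9), the pixels outside $S$ contribute exactly their terms in $R_1$ or $R_2$, by (F1). The pixels in $S$ and the boundary term are bounded by $c$ times the quantities estimated in Appendix B.3. Hence Proposition 3 holds for $\psi_R$, still with leading coefficient one. Proposition 2 holds by comparability. Appendix C.2 uses only these two propositions, (F1) and the Lipschitz bound, so it applies unchanged. ∎
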